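\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\PP{\mathbf{P}}
\def\kk{\mathbf{k}}
\def\cZ{\mathcal{Z}}
\def\tG{\widetilde\Gamma}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\diag}{diag}

\title{On complete intersections of small degree in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth complete intersection of $c<g$ divisors in a complex abelian variety of dimension $g$ can have ample cotangent bundle only if $c\ge g/2$. Under this condition, ampleness is known for general divisors of sufficiently high degree (\cite{de1}), and for two general translates of the theta divisor of a general principally polarized fourfold (\cite{di}). We prove that on a general polarized abelian variety of any dimension, no condition on the degrees is needed. In particular, the intersection of at least $g/2$ general translates of a general theta divisor has ample cotangent bundle. On an arbitrary abelian variety, we prove that cubes of ample line bundles always suffice, whereas squares do not.
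\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Let $A$ be an abelian variety of dimension $g$ and let
$$X=H_1\cap\dots\cap H_c\qquad(1\le c<g)$$
be a transverse intersection of ample divisors. The cotangent bundle $\Omega_X$ is a quotient of a trivial bundle of rank $g$, so it defines a morphism
$$\PP(\Omega_X)\longrightarrow\PP^{g-1},$$
and it is ample exactly when this morphism is finite. This requires $c\ge g/2$. Answering a question of Lazarsfeld, Debarre proved in \cite{de1} that this condition is also sufficient when the $H_i$ are general and sufficiently ample. We address the problem of how ample they have to be.

\begin{theo}\label{thA}
Let $(A,\Theta)$ be a general principally polarized abelian variety of dimension $g$, and let $g/2\le c<g$. The intersection of $c$ general translates of $\Theta$ is smooth and has ample cotangent bundle.
\end{theo}

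\begin{theo}\label{thB}
Let $A$ be any abelian variety of dimension $g$, let $g/2\le c<g$, and let $L_1,\dots,L_c$ be ample line bundles on $A$. If $e_1,\dots,e_c\ge3$, the intersection of general divisors $H_i\in|L_i^{e_i}|$ has ample cotangent bundle.
\end{theo}

These are special cases of Theorems \ref{general} and \ref{every}, which treat all codimensions. Theorem \ref{general} also treats all polarization types and all degrees. The bound $3$ in Theorem \ref{thB} is optimal for every $g\ge4$ (Remark \ref{sharp}).

Theorem \ref{thA} is clear for $g\le 3$, where $X$ is a curve. Debarre and Izadi proved it for $g=4$, using the geometry of canonical curves of genus $4$ (\cite{di}, Theorem 1). To our knowledge it was open in higher dimensions.

The conclusion of Theorem \ref{thB} was obtained in \cite{de1}, \S1.2, for very ample $L_i$, in three cases: when $A$ is simple and $e_2,\dots,e_c>g$; when $g=4$ and $e_1,e_2\ge5$; and for arbitrary $A$ when $e_2,\dots,e_c$ are large and divisible enough, with no explicit bound. Brotbek--Darondeau (\cite{bd}) and Xie (\cite{xie}) later extended the result for high degrees to every smooth projective ambient variety. The effective bounds given in \cite{xie} and \cite{deng} grow faster than exponentially with the dimension. In projective space, Coskun and Riedl obtained polynomial bounds when $c\ge2\dim X-2$ (\cite{cr}).

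Theorem \ref{thA} provides, for every $n$, smooth projective $n$-folds $X$ with ample and globally generated cotangent bundle and $K_X^n=n^n(2n)!$. Theorem \ref{thB} shows that every abelian variety of dimension $g\ge 2$, embedded by the cube of any ample line bundle, has linear sections of dimension $\lfloor g/2\rfloor$ with ample cotangent bundle.

If $\Omega_X$ is not ample, some nonzero constant vector field is tangent to $X$ along a curve $\Gamma$. Both proofs use the fact that the translates of an ample divisor cut out a large family of divisor classes on $\Gamma$. For Theorem \ref{thB}, we combine this fact with the continuous generation of spaces of sections (\cite{mu}, \cite{pp}) and with an infinitesimal argument of the kind used in \cite{ein} and \cite{vo}. The technique of testing ampleness on a curve by restricting all twists by $\Pic^0$ to it appears in \cite{de2}, proof of Corollary 3.2. For Theorem \ref{thA}, we use the classical expansion of the theta function at a diagonal period matrix. It reduces the problem to a finiteness statement about sums of elliptic functions, proved in \S\ref{sums}.

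\section{Tangency loci}\label{tang}

Let $A$ be an abelian variety of dimension $g\ge2$. We identify $V=T_{A,0}$ with the space of constant vector fields on $A$ and denote by $\partial_v$ the derivation attached to $v\in V$. If $s$ is a section of a line bundle, with divisor $H$, the closed set
$$Y_v(s)=Y_v(H)=\{s=\partial_vs=0\}$$
does not depend on the local trivializations used to define it.

A vector bundle $\mathcal E$ is \emph{$k$-ample} (\cite{so}) if some positive power of $\mathcal O_{\PP(\mathcal E)}(1)$ is globally generated and defines a morphism with fibers of dimension at most $k$. Thus $0$-ample means ample. An irreducible subvariety $Z$ of $A$ \emph{generates} the smallest abelian subvariety that contains $Z-Z$. We will use the following standard facts.

a) If $X=H_1\cap\dots\cap H_c$ is a transverse intersection, $\Omega_X$ is $k$-ample if and only if
\begin{equation}\label{crit}
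\dim\bigl(Y_v(H_1)\cap\dots\cap Y_v(H_c)\bigr)\le k\qquad\text{for all nonzero }v\in V
\end{equation}
(\cite{de1}, Proposition 1). These sets are the fibers of $\PP(\Omega_X)\to\PP^{g-1}$, so the best possible value of $k$ is $\max(g-2c,0)$.

b) Condition \eqref{crit} makes sense for arbitrary divisors. It is Zariski open in families of data $(A,H_1,\dots,H_c)$, by semicontinuity of fiber dimension and because $A$ and the space $\PP^{g-1}$ of directions $[v]$ are proper.

c) If $H$ is smooth and ample, its Gauss map $H\to\PP^{g-1}$ is finite, since it is given by sections of $\mathcal O_H(H)$. The set $Y_v(H)$ is the inverse image of a hyperplane and has dimension $g-2$.

d) One has $Y_v(H+H')=Y_v(H)\cup Y_v(H')\cup(H\cap H')$, and the formation of $Y_v$ commutes with pullback by isogenies.

e) Let $\Gamma\subset A$ be an irreducible curve that generates $B$, with normalization $\tG$. The Jacobian of $\tG$ maps onto $B$. Hence $H_1(\tG,\Q)\to H_1(B,\Q)$ is surjective, $\Pic^0(B)\to\Pic^0(\tG)$ has finite kernel, and the image of $\Pic^0(A)\to\Pic^0(\tG)$ has dimension $\dim B$.

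\section{Sections along a curve}\label{curve}

Fix a nonzero $v\in V$ and an irreducible curve $\Gamma\subset A$, with function field $K$. Given a line bundle $M$ on $A$, we trivialize it near the generic point of $\Gamma$ and define a $\C$-linear map
$$j:H^0(A,M)\longrightarrow K^2,\qquad j(s)=\bigl(s|_\Gamma,(\partial_vs)|_\Gamma\bigr).$$

\begin{lemm}\label{rank}
Let $M=L^e$, with $L$ ample and $e\ge3$, and assume that $\Gamma$ generates an abelian subvariety of dimension $b$. If $\varphi$ is a $K$-linear map of rank $r>0$ from $K^2$ to a $K$-vector space, then
$$\dim_\C\varphi\bigl(j(H^0(A,M))\bigr)>rb.$$
\end{lemm}

\begin{proof}
Fix $D\in|L|$. For $x$ in a dense open subset of $A$, the translate $D+x$ does not contain $\Gamma$ and cuts out a divisor $D_x$ on $\tG$, of some degree $\delta$. By \S\ref{tang}, e), the classes of the $D_x$ form a family of dimension $b$. The $D_x$ therefore form a family of dimension at least $b$ in the symmetric product $\tG^{(\delta)}$. This remains true if $x$ is restricted to a smaller dense open set.

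Assume $r=2$. By the theorem of the square, the divisor
$$(D+x)+(D+y)+(e-2)(D+z)$$
belongs to $|M|$ whenever $x+y+(e-2)z=0$. For general $(x,y)$, it cuts out $D_x+D_y+(e-2)D_z$ on $\tG$. An effective divisor on a curve has only finitely many effective subdivisors, so these divisors form a family of dimension at least $2b$. The functions $s|_\Gamma$ therefore span a space of dimension at least $2b+1$. Since $\varphi$ is injective, we are done.

Assume $r=1$, and write $\varphi(j(s))=\alpha s+\beta\partial_vs$, with $\alpha,\beta\in K$ not both zero. Let $U\subset K$ be the image of $\varphi\circ j$. For $x\in A$, let $S_x\subset H^0(A,M)$ be the space of sections that vanish on the divisor $2(D+x)$. These spaces have constant dimension $h^0(A,L^{e-2})$ and vary algebraically with $x$.

We claim that they span $H^0(A,M)$. Let $P\in\Pic^0(A)$. The sections of $L^2\otimes P$ whose divisor is of the form $2(D+x)$ span a nonzero subspace that is stable under the theta group of $L^2\otimes P$. This group acts irreducibly (\cite{bl}, \S6.4), so they span $H^0(A,L^2\otimes P)$. Consequently,
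$$\sum_{x\in A}S_x=\sum_{P\in\Pic^0(A)}H^0(A,L^2\otimes P)\cdot H^0(A,L^{e-2}\otimes P^{-1}).$$
For any two ample line bundles $L'$ and $L''$ on $A$, the products $H^0(L'\otimes P)\cdot H^0(L''\otimes P^{-1})$ span $H^0(L'\otimes L'')$ (\cite{mu}; see also \cite{pp}, Theorem 2.5). This proves the claim.

Since $M$ is very ample, the image of $j$ spans $K^2$ over $K$, so $\varphi\circ j\ne0$. By the claim, $\varphi\circ j$ is nonzero on $S_x$ for all $x$ in a dense open subset $A^0$ of $A$. We may assume that $D_x$ is defined for $x\in A^0$.

Let $\Gamma^0\subset\Gamma$ be a smooth dense open set on which $\alpha$, $\beta$, and the trivialization of $M$ are regular. For each $x\in A^0$, the space $U$ contains a nonzero function that vanishes on $\Gamma^0\cap(D+x)$, because the elements of $S_x$ vanish to order at least $2$ at these points.

The inverse image of $\{D_x\mid x\in A^0\}$ in $\tG^\delta$ has dimension at least $b$, so one of its projections to $\tG^b$ is dominant. Thus, given $b$ general points of $\Gamma$, some nonzero element of $U$ vanishes at all of them. This forces $\dim U>b$.
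\end{proof}

We deduce a lower bound for the codimension of the set of equations whose tangency loci meet a given set in excess dimension.

\begin{prop}\label{codim}
For $i=1,\dots,n$, let $M_i=L_i^{e_i}$, with $L_i$ ample and $e_i\ge3$, and set $S=\bigoplus_iH^0(A,M_i)$. Fix a nonzero $v\in V$ and a closed subset $W\subset A$. Let $T$ be an irreducible variety, let $\sigma=(\sigma_1,\dots,\sigma_n):T\to S$ be a morphism, and let $(Z_t)_{t\in T}$ be a flat family of irreducible subvarieties of dimension $d>0$ such that
$$Z_t\subset W\cap Y_v(\sigma_1(t))\cap\dots\cap Y_v(\sigma_n(t)).$$
Assume that each $Z_t$ generates an abelian subvariety of dimension $b$, and that $\rho=2n+d-\dim W$ is positive. Then $\sigma(T)$ has codimension greater than $b\rho$ in $S$.
\end{prop}

\begin{proof}
We may assume that $T$ is smooth and that $d\sigma$ has rank $\dim\sigma(T)$ everywhere. Let $\cZ\subset T\times A$ be the total space of the family, and let $\cZ^0$ be the dense open subset on which $\cZ\to T$ is smooth. Fix $t$ such that $Z_t$ meets $\cZ^0$.

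Choose an irreducible curve $\Gamma\subset Z_t$ that meets $\cZ^0$ and generates the same abelian subvariety $B$ as $Z_t$. It suffices to take a curve through a point of $\cZ^0$ and through finitely many points whose differences generate a dense subgroup of $B$. Let $K=\C(\Gamma)$.

The fiber of the tangent bundle of $\cZ^0$ at the generic point of $\Gamma$ is a $K$-subspace of $(T_{T,t}\oplus V)\otimes K$ that maps onto $T_{T,t}\otimes K$. Let $N$ be its image in $V\otimes K$. Since $\cZ$ maps into $W$, we have $\dim_KN\le\dim W$. Moreover, $N$ contains the $d$-dimensional tangent space of $Z_t$.

Write $\sigma(t)=(s_1,\dots,s_n)$. After trivializing the $M_i$ near the generic point of $\Gamma$, we obtain a map
$$G=(s_1,\partial_vs_1,\dots,s_n,\partial_vs_n)$$
with values in $\C^{2n}$ that vanishes on $Z_t$. Its differential $dG:V\otimes K\to K^{2n}$ kills the tangent space of $Z_t$. The $K$-vector space
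$$Q=K^{2n}/dG(N)$$
therefore has dimension at least $\rho$.

Let $j:S\to K^{2n}$ be the direct sum of the maps defined above. Any $\kappa\in T_{T,t}$ lifts to a tangent vector $(\kappa,\nu)$ to $\cZ^0$, with $\nu\in N$. Differentiating the equations $\sigma_i=\partial_v\sigma_i=0$, which hold on $\cZ$, we get
$$j(d\sigma(\kappa))+dG(\nu)=0.$$
Hence the induced map $S\to Q$ vanishes on the image of $d\sigma$, and the codimension of $\sigma(T)$ is at least the rank of this map over $\C$.

Let $Q_i\subset Q$ be the image of the first $i$ factors $K^2$, and set $r_i=\dim_K(Q_i/Q_{i-1})$. The rank of $S\to Q$ is at least the sum of the ranks of the maps $H^0(A,M_i)\to Q_i/Q_{i-1}$. By Lemma \ref{rank}, the $i$th of these ranks exceeds $r_ib$ whenever $r_i>0$. Since $\sum_ir_i\ge\rho>0$, the proposition follows.
\end{proof}

\section{Sums of elliptic functions}\label{sums}

Let $E_1,\dots,E_m$ be pairwise nonisogenous elliptic curves. Let $E$ be their product, with projections $z_k:E\to E_k$. For each $k$, let $\wp_k$ be a rational function on $E_k$ with a double pole at the origin and no other pole. For $a\in E$ and $p\in\C^m$, the function
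$$f_{a,p}(z)=\sum_{k=1}^mp_k\,\wp_k(z_k-a_k)$$
is regular on $U_a=\{z\in E\mid z_k\ne a_k\text{ for all }k\}$. It is the pullback of a linear form by the finite flat morphism
$$\Phi_a:U_a\to\C^m,\qquad z\mapsto\bigl(\wp_k(z_k-a_k)\bigr)_k.$$

Fix a countable algebraically closed field $\kk\subset\C$ over which the $E_k$ and the $\wp_k$ are defined. If $\xi$ is a complex point of an irreducible $\kk$-variety, we write $\td(\xi/\kk)$ for the transcendence degree of $\kk(\xi)$ over $\kk$. We say that $\xi$ is \emph{generic} if this number is the dimension of the variety. We use the same notation over other subfields of $\C$.

\begin{prop}\label{finite}
Let $(a_i,q_i)_{1\le i\le m}$ be a generic point of $(E\times\C^m)^m$. Let $v\in(\C^*)^m$ be arbitrary, and set $p_i=(q_{i1}v_1,\dots,q_{im}v_m)$. All fibers of the map
$$F=(f_{a_1,p_1},\dots,f_{a_m,p_m}):U_{a_1}\cap\dots\cap U_{a_m}\longrightarrow\C^m$$
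are finite.
\end{prop}

Note that $v$ and the fiber may depend on the generic data. We need two lemmas.

\begin{lemm}\label{poles}
Let $\Gamma\subset E$ be an irreducible curve that dominates every $E_k$ and is defined over an algebraically closed field $\kk_1$, with $\kk\subset\kk_1\subset\C$. Let $a\in E$, and assume that the vector space
$$R=\{p\in\C^m\mid f_{a,p}\text{ is constant on }\Gamma\}$$
meets $(\C^*)^m$.
\begin{enumerate}
\item[(i)] If $y\in\tG$ satisfies $z_k(y)=a_k$, then $z_l(y)=a_l$ for some $l\ne k$.
\item[(ii)] We have $\td(a/\kk_1)\le\min(\dim R,\,m/3)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take $p\in R\cap(\C^*)^m$. A pole of one term of $f_{a,p}$ on $\tG$ must be a pole of another term. This proves (i).

Say that two indices $k$ and $l$ are equivalent if $\kk_1(a_k)$ and $\kk_1(a_l)$ have the same algebraic closure in $\C$. Call an equivalence class \emph{moving} if this algebraic closure is not $\kk_1$. Then $\td(a/\kk_1)$ is at most the number of moving classes.

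The maps $z_k:\tG\to E_k$ are finite and defined over $\kk_1$. So if $z_k(y)=a_k$, the fields $\kk_1(y)$ and $\kk_1(a_k)$ have the same algebraic closure. It follows that terms of $f_{a,p}$ with inequivalent indices have no common pole on $\tG$. The sum of the terms in any one class therefore has no pole, and is constant. These partial sums give linearly independent elements of $R$, so there are at most $\dim R$ classes.

It remains to show that a moving class has at least three elements. By (i), it has at least two. Suppose that it is $\{k,l\}$. The two corresponding terms have the same polar divisor, that is,
$$z_k^*(a_k)=z_l^*(a_l)\qquad\text{as divisors on }\tG.$$
This is a closed condition on $(a_k,a_l)$, defined over $\kk_1$. It therefore holds on the closure of $(a_k,a_l)$ over $\kk_1$, which is a curve that dominates $E_k$. The homomorphisms
$$z_k^*:\Pic^0(E_k)\to\Pic^0(\tG)\qquad\text{and}\qquad z_l^*:\Pic^0(E_l)\to\Pic^0(\tG)$$
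have finite kernels, so their images have infinite intersection and must coincide. Then $E_k$ and $E_l$ are isogenous, which is excluded.
\end{proof}

\begin{lemm}\label{ci}
Assume $m\ge3$, and let $(a_i,[p_i:\gamma_i])_{1\le i<m}$ be a generic point of $(E\times\PP^m)^{m-1}$. The equations $f_{a_i,p_i}=\gamma_i$ define an irreducible curve $C$ in $\bigcap_iU_{a_i}$. Each map $z_k:C\to E_k$ has degree at least $2^{m-1}$, and for $k\ne l$, the map $(z_k,z_l):C\to E_k\times E_l$ is birational onto its image.
\end{lemm}

\begin{proof}
Each equation defines the inverse image of a generic affine hyperplane by a quasi-finite morphism $\Phi_{a_i}$. By Bertini's theorem (\cite{jo}, Th\'eor\`eme 6.3), such an inverse image in an irreducible variety of dimension at least $2$ is irreducible of codimension $1$. Applying this $m-1$ times, we find that $C$ is an irreducible curve.

Consider the special system $\wp_l(z_l)=\lambda_l$ for all $l\ne k$, with general constants $\lambda_l$. For a fixed value $z_k\ne0$, it has $2^{m-1}$ nondegenerate solutions. They persist under small deformations of the equations and of the value of $z_k$. This gives the bound on the degree.

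Finally, let $y\ne y'$ be points of $E$. If $y_h\ne y'_h$, the function $a_h\mapsto\wp_h(y_h-a_h)-\wp_h(y'_h-a_h)$ is not identically zero. Hence $\Phi_a(y)\ne\Phi_a(y')$ for $a$ outside a proper closed subset of $E$. The conditions
$$f_{a,p}(y)=f_{a,p}(y')=\gamma$$
are two independent linear conditions on $[p:\gamma]$ for these $a$, and one condition for the other $a$ with $y,y'\in U_a$. They therefore define a set of codimension at least $2$ in $E\times\PP^m$.

The pairs $y\ne y'$ with the same image in $E_k\times E_l$ form a variety of dimension $2m-2$, and each pair imposes at least $2(m-1)$ conditions on a system of $m-1$ equations. So only finitely many such pairs lie on $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We use induction on $m$, the case $m=1$ being clear. If we fix one coordinate $z_k$ and omit one component of $F$, we obtain a map of the same kind in $m-1$ variables, up to additive constants. By induction, no coordinate is constant on a curve contained in a fiber of $F$. In particular, the fibers have dimension at most $1$.

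Suppose that $F^{-1}(\gamma_1,\dots,\gamma_m)$ contains an irreducible curve, with closure $\Gamma$ in $E$. Then $\Gamma$ dominates every $E_k$. Let $\kk_1$ be the smallest algebraically closed subfield of $\C$ that contains $\kk$ and over which $\Gamma$ is defined. Set
$$R_i=\{p\in\C^m\mid f_{a_i,p}\text{ is constant on }\Gamma\},\qquad r=\max_i\dim R_i,\qquad t=\max_i\td(a_i/\kk_1).$$
Since $p_i\in R_i\cap(\C^*)^m$, Lemma \ref{poles} gives
\begin{equation}\label{tbound}
t\le\min(r,m/3).
\end{equation}
We estimate in two ways the transcendence degree of the point
$$\xi=(a_i,[p_i])_{1\le i\le m}\in(E\times\PP^{m-1})^m.$$
The generic point $(a_i,[q_i])_i$ can be recovered from $\xi$ and $[v]\in\PP^{m-1}$, so
\begin{equation}\label{lower}
\td(\xi/\kk)\ge m(2m-1)-(m-1)=2m(m-1)+1.
\end{equation}

For the upper bound, we cut out $\Gamma$ using few parameters. We may assume $\dim R_1=r$. The space
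$$\widehat R=\{(p,\gamma)\in\C^{m+1}\mid f_{a_1,p}=\gamma\text{ on }\Gamma\}$$
has dimension $r$. The corresponding equations define a subset of pure dimension $m-r$ in $U_{a_1}$, so $r\le m-1$. Let $W\supset\Gamma$ be the closure of one of its components.

If $\dim W\ge2$, one of the functions $f_{a_i,p_i}-\gamma_i$ is not identically zero on $W$, because the fibers of $F$ have dimension at most $1$. We then replace $W$ with the closure of a component of the zero set of this function in $W\cap U_{a_i}$, chosen so as to contain $\Gamma$. After $m-r-1$ steps we reach $\Gamma$. We have found a set $I$ of $m-r$ indices, containing $1$, such that $\kk_1$ is contained in the algebraic closure of $\kk(\eta)$, where
$$\eta=\Bigl((a_i,[p_i:\gamma_i])_{i\in I},\ \widehat R\Bigr).$$
Since $\widehat R$ is an $r$-dimensional subspace of $\C^{m+1}$ that contains the line $[p_1:\gamma_1]$, we have
$$\td(\eta/\kk)\le2m(m-r)+(r-1)(m+1-r).$$
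For each of the $r$ indices $i\notin I$, the point $[p_i]$ lies in the projectivization of $R_i$, which is defined over $\kk_1(a_i)$. Therefore
$$\td\bigl((a_i,[p_i])/\kk_1\bigr)\le\td(a_i/\kk_1)+r-1\le t+r-1.$$
Adding up, we obtain
$$\td(\xi/\kk)\le2m(m-r)+(r-1)(m+1-r)+r(t+r-1).$$
Together with \eqref{lower}, this gives
\begin{equation}\label{key}
rt\ge(r-1)(m-1)+1.
\end{equation}

In particular $t\ge1$, so $m\ge3$ by \eqref{tbound}. If $r\ge2$, then
$$rt\le2(r-1)\,m/3\le(r-1)(m-1),$$
which contradicts \eqref{key}. Hence $r=t=1$, and all the estimates above are equalities. This means that $(a_i,[p_i:\gamma_i])_{i\in I}$ is a generic point of $(E\times\PP^m)^{m-1}$, and that $\td(a_h/\kk_1)=1$ for the only index $h\notin I$. Thus $\Gamma$ is the closure of the curve of Lemma \ref{ci}, and some coordinate $a_{hk}$ is transcendental over $\kk_1$.

The branch points of $z_k:\tG\to E_k$ are defined over $\kk_1$. So the fiber over $a_{hk}$ consists of at least $2^{m-1}$ distinct points, none of them defined over $\kk_1$. By Lemma \ref{poles}(i), each of these points satisfies $z_l=a_{hl}$ for some $l\ne k$. For a given $l$, at most one of them does, because $(z_k,z_l)$ is injective outside a finite subset of $\tG$ defined over $\kk_1$. We conclude that $2^{m-1}\le m-1$, which is absurd.
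\end{proof}

\section{The main theorems}

We begin with arbitrary abelian varieties. Here one of the divisors need not be general.

\begin{theo}\label{every}
Let $A$ be an abelian variety of dimension $g$, let $1\le c<g$, and let $H_1$ be any smooth ample divisor on $A$. Let $L_2,\dots,L_c$ be ample line bundles and let $e_2,\dots,e_c\ge3$. For general $H_i\in|L_i^{e_i}|$, the cotangent bundle of $H_1\cap\dots\cap H_c$ is $\max(g-2c,0)$-ample.
\end{theo}

\begin{proof}
The intersection is transverse by Bertini's theorem, so we must check \eqref{crit}. By \S\ref{tang}, c), we may assume $c\ge2$. Set
$$S=\bigoplus_{i=2}^cH^0(A,L_i^{e_i})\qquad\text{and}\qquad d=\max(g-2c,0)+1,$$
so that $2c+d\ge g+1$.

Suppose that the theorem fails. By \S\ref{tang}, b), for every $s\in S$ there are a direction $[v]$ and an irreducible subvariety
$$Z\subset Y_v(H_1)\cap Y_v(s_2)\cap\dots\cap Y_v(s_c)$$
of dimension $d$. Let $B$ be the abelian subvariety generated by $Z$. Then $Z$ lies in the fiber of $H_1\to A/B$ over some point $x$. Let $W'$ be a component of this fiber that contains $Z$.

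There are only countably many abelian subvarieties of $A$, and countably many components of its Hilbert scheme. We may therefore assume that $B$ is fixed and that the data $(s,[v],x,Z,W')$ form a flat family over an irreducible variety $T$ that dominates $S$. Set $b=\dim B$ and $w=\dim W'$, so that $w\le b$. Since $\dim H_1=g-1$, the points $x$ that occur form a set of dimension at most $g-1-w$.

If $b=1$, then $Z$ is a translate of the elliptic curve $B$. In this case $d=w=1$, and $g\le2c$. Containing a given translate of $B$ imposes at least $3$ conditions on the sections of a very ample line bundle. Since $T$ dominates $S$, we get $3(c-1)\le g-2\le2c-2$, which contradicts $c\ge2$.

Assume now $b\ge2$. Let $\Pi\subset\PP^{g-1}\times A/B$ be the set of pairs $([v],x)$ that occur. Some component $T'$ of a general fiber of $T\to\Pi$ has an image of codimension at most $\dim\Pi$ in $S$. On $T'$, the direction $[v]$ and the variety $W'$ are constant. We will apply Proposition \ref{codim} to $T'$, with
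$$W=W'\cap Y_v(H_1)\qquad\text{and}\qquad\rho=2(c-1)+d-\dim W\ge g-1-\dim W.$$
We have $\rho\ge1$ because $\dim Y_v(H_1)=g-2$. The proposition gives
\begin{equation}\label{pi}
\dim\Pi>b\rho.
\end{equation}
Having shrunk $T$ beforehand, we may assume that the inclusion $W'\subset Y_v(H_1)$ holds either everywhere on $T$ or nowhere.

In the first case, $\rho\ge g-1-w$. The image of $W'$ by the Gauss map of $H_1$ has dimension $w$ and consists of hyperplanes that contain $v$. Hence $[v]$ lies in a linear space of dimension at most $g-2-w$ that depends only on $W'$. For a given $x$, there are finitely many possibilities for $W'$. Therefore
$$\dim\Pi\le(g-1-w)+(g-2-w)<2\rho\le b\rho.$$

In the second case, $\dim W\le w-1$, so $\rho\ge g-w$ and
$$\dim\Pi\le(g-1-w)+(g-1)=2(g-w)+w-2\le2\rho+b-2\le b\rho.$$
The last inequality holds because $(b-2)(\rho-1)\ge0$. Both cases contradict \eqref{pi}.
\end{proof}

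We now turn to translates of a theta divisor.

\begin{prop}\label{theta}
Let $(A,\Theta)$ be a general principally polarized abelian variety of dimension $g$. For all integers $c,c'\ge0$, for general points $a_1,\dots,a_{c+c'}$ of $A$, and for all nonzero $v\in V$, the set
\begin{equation}\label{mixed}
\bigcap_{i\le c}Y_v(\Theta+a_i)\ \cap\ \bigcap_{i>c}(\Theta+a_i)
\end{equation}
has dimension at most $\max(g-2c-c',0)$.
\end{prop}

\begin{proof}
If $2c+c'<g$, a component of excess dimension meets any $g-2c-c'$ further translates of the ample divisor $\Theta$ in a set of positive dimension. If $2c+c'>g+1$, we can omit some terms of the intersection. It is therefore enough to treat the finitely many cases where $2c+c'\in\{g,g+1\}$, and to prove that \eqref{mixed} is then finite for all $v\ne0$.

As in \S\ref{tang}, b), this condition is Zariski open in the irreducible family of all data $(A,\Theta,a_1,\dots,a_{c+c'})$ with a suitable level structure. So we need only one example. We will find it near a product of elliptic curves.

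\smallskip
\emph{Choice of the data.} Let $\tau_1,\dots,\tau_g$ be points of the upper half-plane, and let $q=(q_{jk})$ be a symmetric complex matrix with zero diagonal. For small $\eps$, set
$$\tau(\eps)=\diag(\tau_1,\dots,\tau_g)+2\pi\sqrt{-1}\,\eps q,\qquad A_\eps=\C^g/(\Z^g+\tau(\eps)\Z^g).$$
Let $\Theta_\eps\subset A_\eps$ be the divisor of the function
$$\theta_\eps(u)=\sum_{\nu\in(\Z+\frac12)^g}\exp\Bigl(\pi\sqrt{-1}\;{}^t\nu\,\tau(\eps)\,\nu+2\pi\sqrt{-1}\sum_k\nu_k\bigl(u_k+\tfrac12\bigr)\Bigr).$$
We have $A_0=E_1\times\dots\times E_g$, where $E_k=\C/(\Z+\tau_k\Z)$. We also have $\theta_0(u)=\prod_k\vartheta_k(u_k)$, where $\vartheta_k$ has simple zeros at the points of $\Z+\tau_k\Z$ and no others. The function
$$\wp_k=-(\vartheta_k'/\vartheta_k)'$$
is a rational function on $E_k$ whose only pole is a double pole at the origin.

Choose points $a_1,\dots,a_{c+c'}\in\C^g$, and use the same letters for their images in each $A_\eps$. We can arrange that
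\begin{itemize}
\item the $E_k$ are pairwise nonisogenous;
\item $A_{1/n}$ is simple for all large integers $n$;
\item the point $\bigl((q_{jk})_{j<k},(a_i)_i\bigr)$ of $\C^{g(g-1)/2}\times A_0^{c+c'}$ is generic over a countable algebraically closed field of definition of the $E_k$ and $\wp_k$.
\end{itemize}
Indeed, the period matrices of nonsimple abelian varieties form a set of measure zero, so the first two conditions hold for almost all $(\tau_1,\dots,\tau_g,q)$. By Fubini's theorem, we can fix $\tau_1,\dots,\tau_g$ so that they hold for almost all $q$. The third condition then holds for almost all $(q,(a_i)_i)$.

Suppose that none of the $A_{1/n}$ gives an example. For each large $n$, there are then a unit vector $v^{(n)}\in\C^g$ and an irreducible curve $\Gamma_n$ contained in the corresponding subset \eqref{mixed} of $A_{1/n}$. After passing to a subsequence, we may assume that
$$v^{(n)}\to v\ne0\qquad\text{and}\qquad nv_j^{(n)}\to\kappa_j\in\C\cup\{\infty\}\quad\text{for all }j.$$

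The $\R$-linear automorphisms of $\C^g$ that take the standard basis of the lattice of $A_{1/n}$ to that of $A_0$ converge to the identity. They induce isomorphisms of real tori $\iota_n:A_{1/n}\to A_0$. Let
$$\Sigma=\bigcap_N\ \overline{\bigcup_{n\ge N}\iota_n(\Gamma_n)}\ \subset A_0,$$
the closure being taken in the usual topology. Every neighborhood of $\Sigma$ contains $\iota_n(\Gamma_n)$ for large $n$. Every lift to $\C^g$ of a point of $\Sigma$ is the limit, along some subsequence, of lifts of points of the $\Gamma_n$.

\smallskip
\emph{Equations of the limit.} For $z\in\Sigma$, set
$$S_i(z)=\{j\mid z_j=a_{ij}\text{ in }E_j\}.$$
These $c+c'$ sets are nonempty because $\theta_0(z-a_i)=0$, and they are pairwise disjoint because the $a_i$ are generic. We claim that
\begin{equation}\label{limit}
\sum_{k\ne j}q_{jk}v_k\,\wp_k(z_k-a_{ik})=\kappa_j\qquad\text{whenever }i\le c\text{ and }S_i(z)=\{j\}.
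\end{equation}

To see this, lift $z-a_i$ to a point $u^0\in\C^g$ with $u^0_j=0$. Differentiating the series, we find
$$\theta_\eps=\theta_0+\eps\sum_{k<l}q_{kl}\frac{\partial^2\theta_0}{\partial u_k\partial u_l}+O(\eps^2).$$
Since $\partial\theta_0/\partial u_j$ does not vanish at $u^0$, the implicit function theorem shows that near $u^0$, and for small $\eps$, the divisor $\Theta_\eps$ is a graph
$$u_j=-\eps\sum_{k\ne j}q_{jk}\frac{\vartheta_k'}{\vartheta_k}(u_k)+\eps^2h\bigl(\eps,(u_k)_{k\ne j}\bigr),$$
with $h$ holomorphic. If $v^{(n)}$ is tangent to $\Theta_{1/n}$ at a point $u$ close to $u^0$, we therefore have
$$nv_j^{(n)}=\sum_{k\ne j}q_{jk}v_k^{(n)}\wp_k(u_k)+O(1/n).$$
Passing to the limit gives \eqref{limit}.

\smallskip
\emph{Finiteness of a projection.} Fix an index $\ell$ such that $v_\ell\ne0$. We show that the coordinate $z_\ell$ takes finitely many values on $\Sigma$. It is enough to consider the points $z\in\Sigma$ for which the $S_i(z)$ are given sets $S_i$.

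Let $M$ be the complement of $\bigcup_iS_i$ in $\{1,\dots,g\}$. The coordinates $z_k$ with $k\notin M$ are determined by the $S_i$, so we may assume $\ell\in M$. Let $I$ be the set of indices $i\le c$ such that $S_i$ has a single element, which we call $j(i)$. Since $2c+c'\ge g$, we have
$$|M|\le g-c'-|I|-2(c-|I|)\le|I|.$$
Set $J=\{k\in M\mid v_k\ne0\}$. Then $\ell\in J$ and $|J|\le|I|$. By \eqref{limit}, for each $i\in I$, the sum
$$\sum_{k\in J}q_{j(i)k}v_k\,\wp_k(z_k-a_{ik})$$
takes the same value at all the points $z$ under consideration.

The indices $j(i)$ are distinct and lie outside $J$, so the unordered pairs $\{j(i),k\}$, for $i\in I$ and $k\in J$, are distinct. The data $(a_{ik},q_{j(i)k})_{i\in I,\,k\in J}$ are therefore generic. Proposition \ref{finite}, applied to $|J|$ of these sums, shows that $(z_k)_{k\in J}$ takes finitely many values. In particular, so does $z_\ell$.

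\smallskip
\emph{Conclusion.} The finite set $z_\ell(\Sigma)$ has a neighborhood in $E_\ell$ that is a disjoint union of discs. For large $n$, the map $z_\ell\circ\iota_n$ sends the connected curve $\Gamma_n$ into one of these discs. The composition
$$H_1(\tG_n,\Q)\longrightarrow H_1(A_{1/n},\Q)\longrightarrow H_1(E_\ell,\Q)$$
is then zero. The second map is surjective. So is the first, by \S\ref{tang}, e), because $A_{1/n}$ is simple. This contradiction proves the proposition.
\end{proof}

\begin{theo}\label{general}
Let $(A,L)$ be a general polarized abelian variety of dimension $g$ and of any given type. Let $1\le c<g$, let $e_1,\dots,e_c$ be any positive integers, and let $H_i$ be general among the effective divisors numerically equivalent to $L^{e_i}$. Then $H_1\cap\dots\cap H_c$ is smooth and its cotangent bundle is $\max(g-2c,0)$-ample.
\end{theo}

\begin{proof}
There is an isogeny $\pi:A\to A'$ onto a principally polarized abelian variety $(A',\Theta)$ such that $L$ is numerically equivalent to $\pi^*\Theta$. It is obtained by keeping the same point of the Siegel space and enlarging the lattice. The two moduli spaces have a common finite cover, so $(A',\Theta)$ is general too. In particular, it satisfies Proposition \ref{theta}, and $\Theta$ is smooth (\cite{am}).

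The effective divisors numerically equivalent to $L^{e_i}$ are parametrized by a projective bundle over $\Pic^0(A)$. This family is irreducible and stable under translations. It has a smooth member: $\pi^*\Theta$ if $e_i=1$, and a general element of the base-point-free system $|L^{e_i}|$ if $e_i\ge2$. By the transversality of general translates (\cite{kl}), general divisors $H_i$ are smooth and meet transversally.

By \S\ref{tang}, a) and b), it remains to verify \eqref{crit}, with $k=\max(g-2c,0)$, for one choice of the $H_i$. Take
$$H_i=\pi^*\bigl((\Theta+a_{i,1})+\dots+(\Theta+a_{i,e_i})\bigr),$$
where the points $a_{i,j}\in A'$ are general. By \S\ref{tang}, d), the set $Y_v(H_i)$ is the inverse image of the union of the sets $Y_v(\Theta+a_{i,j})$ and of the sets $(\Theta+a_{i,j})\cap(\Theta+a_{i,j'})$, for $j\ne j'$. Hence $\bigcap_iY_v(H_i)$ is the inverse image of a finite union of sets of the form \eqref{mixed}. Each of these involves some number $c_1$ of tangency loci and $2(c-c_1)$ further translates. By Proposition \ref{theta}, they all have dimension at most $\max(g-2c,0)$.
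\end{proof}

Theorem \ref{thA} is the case of Theorem \ref{general} where the polarization is principal and all $e_i$ equal $1$. Theorem \ref{thB} follows from Theorem \ref{every} by taking $H_1$ smooth in $|L_1^{e_1}|$. We end with comments on the hypotheses.

\begin{rema}\label{sharp}
The bound $e_i\ge3$ in Theorems \ref{thB} and \ref{every} cannot be lowered. Let $A=E\times A'$, where $E$ is an elliptic curve, and let $L=\mathcal O_E(0)\boxtimes L'$, with $L'$ ample. In suitable local trivializations along $\{0\}\times A'$, every section of $L^2$ is an even function of the coordinate on $E$. If $v$ is tangent to $E$, we therefore have
$$Y_v(H)\supset H\cap(\{0\}\times A')\qquad\text{for all }H\in|L^2|.$$
For any $H_1,\dots,H_c\in|L^2|$, the set $\bigcap_iY_v(H_i)$ then has dimension at least $g-1-c$. This exceeds $\max(g-2c,0)$ whenever $2\le c\le g-2$, and in particular when $g\ge4$ and $c=\lceil g/2\rceil$.
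\end{rema}

\begin{rema}
Some assumption on $(A,\Theta)$ is needed in Theorem \ref{thA}: on a product of elliptic curves, the intersection of $c<g$ general translates of $\Theta$ is singular. Our proof gives a dense Zariski open subset of the moduli space, independent of $c$ and of the $e_i$, on which Theorem \ref{general} holds, but it does not describe this subset. We do not know whether it can be taken to contain every principally polarized abelian variety with smooth theta divisor.
\end{rema}

\end{document}
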